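\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\v{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\Sp{\mathbb{S}^1}
\def\dom{\mathcal{D}}
\def\J{\mathcal{J}}
\def\A{\mathcal{A}}
\def\Ed{\mathcal{E}_{\mathbf{d}}}
\def\db{\mathbf{d}}
\def\bfp{\mathbf{p}}
\def\n{\nabla}
\def\p{\partial}
\def\weak{\rightharpoonup}
\DeclareMathOperator{\ab}{abdeg}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{GINZBURG-LANDAU LOCAL MINIMIZERS WITH PRESCRIBED DEGREES:
A SHORT PROOF BY PENALIZATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
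Let $\dom\subset\R^2$ be a smooth bounded domain with $N\geq1$ holes. Berlyand
and Rybalko ($N=1$) and Dos Santos (any $N$) showed that, for small $\v$, the
Ginzburg-Landau energy $E_\v$ has arbitrarily many local minimizers with
modulus one and prescribed degrees on $\p\dom$. We give a short self-contained
proof of this theorem and of the accompanying energy expansion. The degrees are
left free, and each unit of error on them is charged $\pi$. The penalized
energy has a minimizer, and one explicit test function shows that this
minimizer has the required degrees.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the existence of stable solutions of the
Ginzburg-Landau equation, in a perforated planar domain, when only the modulus
and the degrees are given on the boundary.

Let $N\geq1$ and $\dom=\Omega\setminus\bigcup_{i=1}^N\overline{\omega_i}$. The
sets $\Omega,\omega_1,\dots,\omega_N\subset\R^2$ are smooth, bounded, simply
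connected domains, and the $\overline{\omega_i}$ are disjoint subsets of
$\Omega$. We put $\Gamma_0=\p\Omega$ and $\Gamma_i=\p\omega_i$. For $\v>0$ we
study
\[
E_\v(u)=E(u)+\frac1{4\v^2}\int_\dom(1-|u|^2)^2,
\qquad E(u)=\frac12\int_\dom|\n u|^2,
\]
on the weakly closed set
\[
\J=\{u\in H^1(\dom,\C)\,|\,|u|=1\text{ on }\p\dom\}.
\]
The degrees of $u\in\J$ are
\[
\deg_iu=\frac1{2\pi}\int_{\Gamma_i}u\times\p_\tau u,\qquad
\deg u=(\deg_1u,\dots,\deg_Nu,\deg_0u).
\]
Our conventions are as follows:
\begin{itemize}
\item $\tau$ is the counterclockwise unit tangent to $\Gamma_i$, $\nu$ is a
unit normal, and the integral is an $H^{1/2}$--$H^{-1/2}$ pairing;
\item $a\times b=\operatorname{Im}(\bar ab)$ and $\n^\bot=(-\p_2,\p_1)$;
\item $j(u)=u\times\n u$ and $\Jac u=\p_1u\times\p_2u$, so that
$\curl j(u)=2\Jac u$;
\item $|\cdot|$ is the $\ell^1$-norm on $\Z^{N+1}$, and $\mathbf e_i$ is the
basis vector associated with $\Gamma_i$.
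\end{itemize}
Each $\deg_iu$ is an integer \cite[Appendix]{BGP}. As it is continuous for the
$H^1$-norm, it is locally constant on $\J$. For $(\bfp,q)\in\Z^N\times\Z$ we
let $\J_{\bfp,q}=\{u\in\J\,|\,\deg u=(\bfp,q)\}$.

Minimizers of $E_\v$ under a Dirichlet condition are described in \cite{BBH}.
With prescribed degrees the situation is different: $\J_{\bfp,q}$ is not weakly
closed, and $E_\v$ may have no minimizer in it \cite{BM,BGR}. One therefore
looks for \emph{local minimizers}, that is, maps which minimize $E_\v$ in an
$H^1$-neighbourhood of themselves in $\J$. They solve
\begin{equation}\label{GL}
\left\{\begin{array}{cl}
-\Delta u=\v^{-2}u(1-|u|^2)&\text{in }\dom,\\[2pt]
|u|=1,\quad u\times\p_\nu u=0&\text{on }\p\dom.
\end{array}\right.
\end{equation}
The following result is due to Berlyand and Rybalko \cite{BR} for $N=1$ and to
Dos Santos \cite{DS} in general.

\begin{thm}\label{T1}
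For every $(\bfp,q)\in\Z^N\times\Z$ and $M\in\N^*$ there is $\v_1>0$ such
that, when $0<\v<\v_1$, the class $\J_{\bfp,q}$ contains at least $M$ local
minimizers of $E_\v$, no two of which differ by a constant factor.
\end{thm}

We prove it in the refined form given in \cite{DS}, which is Theorem \ref{T2}
below. From \cite{BR,DS} we keep the approximate bulk degree, and the idea of
lowering a boundary degree at a cost strictly below $\pi$. The latter has its
origin in the work of Brezis and Coron \cite{BC} on harmonic maps. The argument
is simplified in three places.

\begin{enumerate}
\item We do not follow minimizing sequences in a class with fixed degrees. We
minimize $E_\v(u)+\pi|\deg u-(\bfp,q)|$, a functional modelled on the relaxed
energies of Bethuel, Brezis and Coron \cite{BBC}. The direct method applies,
and an improvement by a single unit of degree already contradicts minimality.
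This removes the induction of \cite{BR}. It also removes the second
construction of \cite{DS}, which changes the degrees of an arbitrary $H^1$ map
and is used there three times: for the upper bound, to identify weak limits of
minimizing sequences, and to return to the prescribed class.

\item One needs a boundary point where $u\times\p_\tau u>0$. In \cite{DS} it
is found through interior estimates uniform in $\v$, the convergence of
conjugate functions, and Helly's theorem. Here it comes from one weighted
degree formula (Lemma \ref{Lpoint}).

\item The test function is a single quotient, \eqref{w}, whose energy is
bounded by three elementary integrals. It replaces the Fourier series
construction of \cite{DS}.
\end{enumerate}

Rodiac and Sandier \cite{RS} have also revisited the insertion of a bubble,
which is the step in item 3. Their Lemma 1.2, which we have consulted only as
quoted in \cite{DR}, gives a cost below $\pi$ under a weaker sign condition
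than ours. So the inequality of Lemma \ref{Lbubble} is not new, and we claim
only a short proof of it. No result of \cite{BM,BR,DS,RS} is assumed below.
Apart from the integrality of the degree, we use only standard facts on Sobolev
spaces and linear elliptic equations.

\section{The approximate bulk degree}

For $1\leq i\leq N$, let $V_i$ be the harmonic function in $\dom$ equal to $0$
on $\Gamma_i$ and to $1$ on the rest of $\p\dom$. As in \cite{BR,DS}, we set
\[
\ab_i(u)=\frac1{2\pi}\int_\dom\n^\bot V_i\cdot j(u),\qquad
\ab(u)=(\ab_1(u),\dots,\ab_N(u)).
\]
If $u\in\J$, and if $\sigma\in C^\infty(\overline\dom,\R)$ equals a constant
$\sigma_i$ on each $\Gamma_i$, then
\begin{equation}\label{Stokes}
\int_\dom\big\{2\sigma\Jac u+\n^\bot\sigma\cdot j(u)\big\}
=2\pi\Big(\sigma_0\deg_0u-\sum_{i=1}^N\sigma_i\deg_iu\Big).
\end{equation}
Indeed, read $2\pi\deg_iu$ as $\int_{\Gamma_i}u\times\p_\tau u$. For
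$u\in C^\infty(\overline\dom,\C)$ this is Green's formula for
$\curl(\sigma j(u))$, and both sides are continuous on $H^1(\dom,\C)$.

\begin{prop}\label{Pab}
\begin{enumerate}[1)]
\item If $u_n\weak u$ in $H^1$, then
$\int_\dom X\cdot j(u_n)\to\int_\dom X\cdot j(u)$ for every bounded vector
field $X$. In particular $\ab(u_n)\to\ab(u)$.
\item If $u\in H^1(\dom,\Sp)$, then $\ab_i(u)=\deg_iu$ for $1\leq i\leq N$,
and $\deg_0u=\sum_{i=1}^N\deg_iu$.
\end{enumerate}
\end{prop}

\begin{proof}
For 1), note that $u_n\to u$ in $L^2$ and $\n u_n\weak\n u$ in $L^2$. For 2),
we have $\Jac u=0$, and we take $\sigma=V_i-1$ and $\sigma=1$ in
\eqref{Stokes}.
\end{proof}

Given $\db=(d_1,\dots,d_N)\in\Z^N$, put $d=d_1+\dots+d_N$ and
\begin{align*}
\A&=\{u\in\J\,|\,\|\ab(u)-\db\|_\infty\leq1/3\},&
m_\v(\bfp,q,\db)&=\inf_{\A\cap\J_{\bfp,q}}E_\v,\\
\Ed&=\{u\in H^1(\dom,\Sp)\,|\,\deg u=(\db,d)\},&
I_0(\db)&=\inf_{\Ed}E.
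\end{align*}
The set $\Ed$ is not empty: it contains $\prod_i((z-a_i)/|z-a_i|)^{d_i}$ for
any $a_i\in\omega_i$. By Proposition \ref{Pab},
\begin{equation}\label{AE}
\A\text{ is weakly sequentially closed},\qquad \A\cap H^1(\dom,\Sp)=\Ed.
\end{equation}
Here is the precise form of Theorem \ref{T1}.

\begin{thm}\label{T2}
Let $\db\in(\N^*)^N$, and let $(\bfp,q)\in\Z^N\times\Z$ satisfy $p_i\leq d_i$
for $1\leq i\leq N$ and $q\leq d$. There is $\v_2>0$ such that, for
$0<\v<\v_2$, the infimum $m_\v(\bfp,q,\db)$ is attained by a local minimizer of
$E_\v$. Moreover
\[
m_\v(\bfp,q,\db)=I_0(\db)+\pi\Big(\sum_{i=1}^N(d_i-p_i)+d-q\Big)-o_\v(1),
\]
where $0\leq o_\v(1)\to0$ as $\v\to0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $m=\max(|p_1|,\dots,|p_N|,|q|)$, and apply Theorem \ref{T2} with
$\db=(m+k,\dots,m+k)$ for $k=1,\dots,M$. The corresponding sets $\A$ are
disjoint, and each is invariant under multiplication by constants of modulus
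one.
\end{proof}

\section{Basic facts on local minimizers}

The first lemma is classical, see \cite{BM} and \cite[Chapter I]{BBH}. A proof
is given in Appendix \ref{App}.

\begin{lem}\label{Lreg}
\begin{enumerate}[1)]
\item A local minimizer $u$ of $E_\v$ is smooth on $\overline\dom$, solves
\eqref{GL} and satisfies $|u|\leq1$. In particular $\Div j(u)=0$ in $\dom$ and
$j(u)\cdot\nu=0$ on $\p\dom$.
\item A minimizer of $E$ in $\Ed$ is smooth on $\overline\dom$.
\end{enumerate}
\end{lem}

The second is a form of the substitution of Lassoued and Mironescu \cite{LM},
which is also used in \cite{BR,DS}.

\begin{lem}\label{Lprod}
If $u$ is a local minimizer of $E_\v$ and
$w\in\J\cap C^\infty(\overline\dom)$, then
\begin{equation}\label{prod}
E_\v(uw)-E_\v(u)=\frac12\int_\dom|u|^2|\n w|^2+\int_\dom j(u)\cdot j(w)
+\frac1{4\v^2}\int_\dom|u|^4(1-|w|^2)^2.
\end{equation}
\end{lem}

\begin{proof}
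With $\phi=|w|^2-1$ we have, pointwise,
\begin{align*}
|\n(uw)|^2-|\n u|^2&=\n u\cdot\n(\phi u)+|u|^2|\n w|^2+2j(u)\cdot j(w),\\
(1-|uw|^2)^2-(1-|u|^2)^2&=-2\phi|u|^2(1-|u|^2)+|u|^4\phi^2.
\end{align*}
Testing \eqref{GL} against $\phi u$, which vanishes on $\p\dom$, gives
$\int\n u\cdot\n(\phi u)=\v^{-2}\int\phi|u|^2(1-|u|^2)$. Hence the
contributions of the first terms of the two right-hand sides cancel.
\end{proof}

\section{The cost of a change of degree}

Each unit of degree lost or gained in a weak limit costs at least $\pi$. This
is the Price Lemma of Berlyand and Mironescu \cite{BM}.

\begin{lem}\label{Lprice}
Let $u_n\in\J$ have a fixed degree $K\in\Z^{N+1}$, and let $u_n\weak u$ in
$H^1$. Then $\liminf_n E(u_n)\geq E(u)+\pi|K-\deg u|$.
\end{lem}

\begin{proof}
Subtract \eqref{Stokes} for $u$ from \eqref{Stokes} for $u_n$, and use
Proposition \ref{Pab}. For a suitable choice of the signs $\sigma_i=\pm1$, and
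with $|\sigma|\leq1$ in $\dom$, we obtain
\[
\int_\dom\sigma\Jac u_n\longrightarrow\int_\dom\sigma\Jac u+\pi|K-\deg u|.
\]
The quadratic form $v\mapsto E(v)-\int_\dom\sigma\Jac v$ is continuous and
nonnegative on $H^1$, hence weakly lower semicontinuous. Adding the two
statements gives the result.
\end{proof}

In the other direction, the degree of a local minimizer can be lowered for less
than $\pi$, provided its phase increases at some point of the boundary.

\begin{lem}\label{Lbubble}
Let $u$ be a local minimizer of $E_\v$. Suppose that
$u\times\p_\tau u(\xi)>0$ for some $i\in\{0,\dots,N\}$ and $\xi\in\Gamma_i$.
Then for small $t>0$ there are maps $u^t\in\J$ such that
\[
\deg u^t=\deg u-\mathbf e_i,\qquad E_\v(u^t)<E_\v(u)+\pi,
\]
and $u^t\weak u$ in $H^1$ as $t\to0$.
\end{lem}

This lemma is proved in Section \ref{Sbubble}.

\section{Minimizers of the penalized energy converge}

Let $(\bfp,q,\db)$ be as in Theorem \ref{T2}. We write $p_0=q$, $d_0=d$,
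$P=(\bfp,q)$, $D=(\db,d)$, and we define
\[
F_\v(u)=E_\v(u)+\pi|\deg u-P|,\qquad L=I_0(\db)+\pi|D-P|.
\]

\begin{prop}\label{Pmin}
For every $\v>0$, $F_\v$ has a minimizer $u_\v$ in $\A$, and
$F_\v(u_\v)\leq L$. Every sequence $\v_n\to0$ has a subsequence along which the
maps $u_n=u_{\v_n}$ have the following properties.
\begin{enumerate}[(i)]
\item $u_n\weak u_*$ in $H^1$, where $u_*$ minimizes $E$ in $\Ed$, and
$F_{\v_n}(u_n)\to L$.
\item $\deg u_n=K=(k_1,\dots,k_N,k_0)$ does not depend on $n$, and each $k_i$
lies between $p_i$ and $d_i$.
\item $\|\ab(u_n)-\db\|_\infty<1/3$, and $u_n$ is a local minimizer of
$E_{\v_n}$.
\end{enumerate}
\end{prop}

\begin{proof}
On $\Ed\subset\A$ we have $F_\v=E+\pi|D-P|$, so $\inf_\A F_\v\leq L$. A
minimizing sequence $(v_n)$ is bounded in $H^1$ and has bounded degrees. We may
thus assume that $\deg v_n=K'$ is fixed and that $v_n\weak v\in\A$. Since
$v_n\to v$ in $L^4$, Lemma \ref{Lprice} gives
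\[
\lim_nF_\v(v_n)\geq E_\v(v)+\pi|K'-\deg v|+\pi|K'-P|\geq F_\v(v).
\]
So $u_\v:=v$ is a minimizer.

Now let $\v_n\to0$. As $F_{\v_n}(u_n)\leq L$, we may again assume that
$\deg u_n=K$ is fixed and that $u_n\weak u_*\in\A$. From
$\int(1-|u_n|^2)^2\leq4L\v_n^2$ we get $|u_*|=1$, so $u_*\in\Ed$ by
\eqref{AE}. Lemma \ref{Lprice} now gives
\[
L\geq\liminf_nF_{\v_n}(u_n)\geq E(u_*)+\pi|K-D|+\pi|K-P|
\geq I_0(\db)+\pi|D-P|=L.
\]
Equality holds throughout. This proves (i), and also (ii), because
$|K-D|+|K-P|=|D-P|$ forces each $k_i$ to lie between $p_i$ and $d_i$.

Finally $\ab(u_n)\to\ab(u_*)=\db$. Hence, for large $n$, the inequality in
(iii) holds and $\A$ is a neighbourhood of $u_n$ in $\J$. Since
$F_{\v_n}-E_{\v_n}$ is locally constant, $u_n$ is then a local minimizer of
$E_{\v_n}$.
\end{proof}

The next lemma supplies the point $\xi$ required in Lemma \ref{Lbubble}. It
concerns only maps between circles.

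\begin{lem}\label{Lpoint}
Let $g,g_n\in C^1(\Gamma_i,\Sp)$ with $g_n\to g$ in $L^2(\Gamma_i)$. Suppose
that $g$ has degree $\ell>0$ and that all the $g_n$ have the same degree
$k\in\Z$. Then, for large $n$, $g_n\times\p_\tau g_n$ is positive at some point
of $\Gamma_i$.
\end{lem}

\begin{proof}
Fix a Lipschitz function $\chi:\Sp\to[0,1]$ with $\chi(1)=1$ and
$|k-\ell|\int_{\Sp}\chi<2\pi$. The map $v_n=g_n\bar g$ has degree $k-\ell$, so
the change of variable given by its phase yields
\[
\int_{\Gamma_i}\chi(v_n)\,v_n\times\p_\tau v_n=(k-\ell)\int_{\Sp}\chi .
\]
Moreover $g_n\times\p_\tau g_n=g\times\p_\tau g+v_n\times\p_\tau v_n$, and
$\chi(v_n)\to1$ in $L^2(\Gamma_i)$. Therefore
\[
\int_{\Gamma_i}\chi(v_n)\,g_n\times\p_\tau g_n\longrightarrow
2\pi\ell+(k-\ell)\int_{\Sp}\chi>0.
\]
As $\chi\geq0$, the conclusion follows.
\end{proof}

\section{Proof of Lemma \ref{Lbubble}}\label{Sbubble}

In this section $\v$ and $u$ are fixed, and $C$ denotes constants independent
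of $t$.

\subsection{Coordinates near $\xi$}

Let $y$ be the harmonic function in $\dom$ equal to $0$ on $\Gamma_i$ and to
$1$ on the rest of $\p\dom$. By Hopf's lemma, $\n y(\xi)\neq0$. Near $\xi$,
define $x$ by $\n x=\pm\n^\bot y$ and $x(\xi)=0$, with the sign for which
$\p_\tau x>0$. Then $z=x+\imath y$ is a conformal or anticonformal chart,
smooth up to the boundary. For small $\delta$ it maps a neighbourhood of $\xi$
in $\overline\dom$ onto $\overline{G_{2\delta}}$, where
\[
G_r=\{z\,|\,|z|<r,\ y>0\}.
\]
The part of $\Gamma_i$ in this neighbourhood becomes the diameter, oriented by
increasing $x$.

From now on all derivatives are taken in this chart. The first two integrals in
\eqref{prod} keep their form, and the third acquires a bounded weight. The
field $j(u)=(j_1,j_2)$ still satisfies $\Div j(u)=0$, with $j_2=0$ on the
diameter. By assumption $j_1(0)>0$, so after reducing $\delta$ we have
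$j_1\geq c>0$ in $G_{2\delta}$. Hence the function
$h(x,y)=-\int_0^yj_1(x,s)\,ds$ satisfies
\begin{equation}\label{h}
j(u)=\n^\bot h,\qquad h(x,0)=0,\qquad h\leq-cy\quad\text{in }G_{2\delta}.
\end{equation}

\subsection{The test function}

Fix $\zeta\in C_c^\infty(\{|z|<2\delta\},[0,1])$ with $\zeta=1$ for
$|z|\leq\delta$. For $0<t<\delta$, let
\begin{equation}\label{w}
w=\frac{\bar z+\imath t\zeta}{\bar z-\imath t\zeta}\quad\text{in }
\overline{G_{2\delta}},\qquad w=1\quad\text{elsewhere},\qquad u^t=uw.
\end{equation}
This is a M\"obius map with a cut-off in its parameter, like the boundary
datum used in \cite{DS}, but here the same formula serves inside the domain.
The denominator does not vanish, so $w$ is smooth on $\overline\dom$. It has
the following properties.

\begin{enumerate}[(a)]
\item On the diameter, $w=e^{2\imath\arg(x+\imath t\zeta)}$, and the argument
goes from $\pi$ to $0$. Thus $w\in\J$ and $\deg w=-\mathbf e_i$.
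\item In $G_{2\delta}$,
\[
0\leq1-|w|^2=\frac{4t\zeta y}{x^2+(y+t\zeta)^2}
\leq\min\Big(1,\frac{4t}{|z|}\Big)\leq\Big(\frac{4t}{|z|}\Big)^{3/4}.
\]
\item In $G_\delta$, $w$ is an antiholomorphic injection into the unit disc,
and
\[
\frac12|\n w|^2=-\Jac w=\frac{4t^2}{|z+\imath t|^4}.
\]
\item In $G_{2\delta}\setminus G_\delta$ we have $|\n w|\leq Ct$, since
$w-1=2\imath t\zeta/(\bar z-\imath t\zeta)$.
\end{enumerate}

\subsection{Upper bound for the energy}

We estimate the three terms of \eqref{prod}. By (c), the Dirichlet energy of
$w$ in $G_\delta$ is the area of $w(G_\delta)$, which is at most $\pi$. With
(d) and $|u|\leq1$, this gives
\[
\frac12\int_\dom|u|^2|\n w|^2\leq\pi+Ct^2.
\]
In the second term we integrate by parts. There is no boundary term, because
$h=0$ on the diameter and $w=1$ near the half-circle $|z|=2\delta$. By
\eqref{h}, (c) and (d),
\[
\int_\dom j(u)\cdot j(w)=-2\int_{G_{2\delta}}h\Jac w
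\leq-8ct^2\int_{G_\delta}\frac{y}{|z+\imath t|^4}+Ct^2
\leq-\frac c3\,t+Ct^2.
\]
For the last inequality we kept only the integral over $G_t$, where
$|z+\imath t|\leq2t$, and used $\int_{G_t}y=2t^3/3$. Finally, by (b),
\[
\frac1{4\v^2}\int_\dom|u|^4(1-|w|^2)^2
\leq Ct^{3/2}\int_{G_{2\delta}}|z|^{-3/2}\leq Ct^{3/2}.
\]

\subsection{Conclusion}

Adding these estimates, we find
\[
E_\v(u^t)\leq E_\v(u)+\pi-\frac c3\,t+Ct^{3/2}<E_\v(u)+\pi
\quad\text{for small }t.
\]
By (a), $u^t\in\J$ and $\deg u^t=\deg u-\mathbf e_i$. The maps $u^t$ are
bounded in $H^1$ and converge to $u$ pointwise in $\dom$ as $t\to0$, so
$u^t\weak u$. \qed

\section{Proof of Theorem \ref{T2}}

Take a sequence $\v_n\to0$ and a subsequence as in Proposition \ref{Pmin}. We
claim that $K=P$.

If not, (ii) gives an index $i$ with $k_i>p_i$. By Lemma \ref{Lreg}, the maps
$u_n$ and $u_*$ are smooth on $\overline\dom$. By compactness of the trace,
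$u_n\to u_*$ in $L^2(\Gamma_i)$. Since $\deg_iu_*=d_i>0$, Lemma \ref{Lpoint}
provides an $n$ for which $u_n\times\p_\tau u_n$ is positive somewhere on
$\Gamma_i$. Fix this $n$ and apply Lemma \ref{Lbubble} to $u_n$. For small $t$
we have $u_n^t\in\A$, by (iii) and the weak continuity of $\ab$. As
$|K-\mathbf e_i-P|=|K-P|-1$, we also have
\[
F_{\v_n}(u_n^t)<E_{\v_n}(u_n)+\pi+\pi(|K-P|-1)=F_{\v_n}(u_n).
\]
This contradicts the minimality of $u_n$ and proves the claim.

The sequence $\v_n\to0$ was arbitrary. Hence $F_\v(u_\v)\to L$ as $\v\to0$, and
there is $\v_2>0$ such that, for $\v<\v_2$, the map $u_\v$ belongs to
$\J_{\bfp,q}$ and is a local minimizer of $E_\v$. Since $F_\v=E_\v$ on
$\J_{\bfp,q}$, this map minimizes $E_\v$ in $\A\cap\J_{\bfp,q}$. Thus
$m_\v(\bfp,q,\db)=F_\v(u_\v)$, which is at most $L$ and tends to $L$. \qed

\begin{remark}\rm
The proof works for any $\db\in\Z^N$ such that, for each $i\in\{0,\dots,N\}$,
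either $p_i=d_i$ or $d_i(d_i-p_i)>0$. The limit of the energy is then
$I_0(\db)+\pi|D-P|$. Indeed, if $k_i\neq p_i$, then $k_i-p_i$ has the sign of
$d_i$. When this sign is negative, one applies Lemmas \ref{Lpoint} and
\ref{Lbubble} to the complex conjugates.
\end{remark}

\appendix
\section{Proof of Lemma \ref{Lreg}}\label{App}

1) The variations $u+s\varphi$, $\varphi\in C_c^\infty(\dom,\C)$, give the
equation in \eqref{GL}. Thus $\Delta u\in L^r(\dom)$ for all $r<\infty$, and
$u$ is smooth in $\dom$. The variations $ue^{\imath s\psi}$ give
\begin{equation}\label{weakN}
\int_\dom j(u)\cdot\n\psi=0\qquad
\text{for all }\psi\in C^\infty(\overline\dom,\R).
\end{equation}

Let $\rho=|u|$. For $a\in\dom$, let $B$ be the disc with centre $a$ and radius
$R=\frac12\dist(a,\p\dom)$. The rescaled interior $H^2$ estimate bounds the
oscillation of $u$ on the concentric disc of radius $R/2$ by
$C(\|\n u\|_{L^2(B)}+R\|\Delta u\|_{L^2(B)})$. Comparing $1-\rho(a)$ with the
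mean of $1-\rho$ on that disc, we get
\[
|1-\rho(a)|\leq C\Big(\|\n u\|_{L^2(B)}+R\|\Delta u\|_{L^2(B)}
+\Big\|\frac{1-\rho}{\dist(\cdot,\p\dom)}\Big\|_{L^2(B)}\Big).
\]
Since $1-\rho\in H^1_0(\dom)$, Hardy's inequality shows that the last quotient
is in $L^2(\dom)$. So the right-hand side tends to $0$ with $R$, and $\rho$ is
continuous on $\overline\dom$.

Near a boundary point we can therefore write $u=\rho e^{\imath\theta}$, with
$\rho\geq1/2$ and $\theta\in H^1$. In the weak sense,
\begin{align*}
\Div(\rho^2\n\theta)&=0,&\p_\nu\theta&=0\ \text{ on }\p\dom,\\
-\Delta\rho&=\rho\big(\v^{-2}(1-\rho^2)-|\n\theta|^2\big),&
\rho&=1\ \text{ on }\p\dom.
\end{align*}
The first problem has a continuous coefficient, so $\n\theta\in L^r$ near the
point for all $r<\infty$. The second then gives $\rho\in W^{2,r}$. Schauder
estimates, applied to the two problems in turn, show that $\theta$ and $\rho$
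are smooth up to the boundary.

Now \eqref{weakN} means that $\Div j(u)=0$ in $\dom$ and $u\times\p_\nu u=0$ on
$\p\dom$. Finally, $\Delta|u|^2=2|\n u|^2+2\v^{-2}|u|^2(|u|^2-1)$ is positive
where $|u|>1$. Hence $|u|\leq1$.

\medskip
2) If $u$ minimizes $E$ in $\Ed$, the variations $ue^{\imath s\psi}$ again give
\eqref{weakN}. Since $\curl j(u)=2\Jac u=0$, near each point of
$\overline\dom$ we have $j(u)=\n\theta$ with $\theta\in H^1$, and
$ue^{-\imath\theta}$ is constant there. By \eqref{weakN}, $\theta$ is harmonic
with zero Neumann data on $\p\dom$. So it is smooth up to the boundary. \qed

\end{document}
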